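# A short proof of Yuster's packing–covering theorem for directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster proved that $\tau_H(D)\le f(H)\,\nu_H^*(D)$ for every directed graph $H$ and every arc-weighted directed multigraph $D$. We prove this in a few lines by rounding an arbitrary fractional cover in one step, with no induction and no complementary slackness. Two supplements, not needed for the proof, concern directed $k$-cycles. They show that the best constant lies between $0.538(k-1)$ and $(2-\sqrt2)k$. In particular, Yuster's conjectured constant $k/2$ fails for $k\ge15$.

## 1. Introduction

Digraphs have no loops and, apart from blowups, are finite. Let $H$ be a digraph with at least one arc, and let $D$ be a directed multigraph with arc weights $w\ge0$. We identify a copy of $H$ in $D$ with its arc set.

- A *cover* is a set of arcs meeting every copy of $H$. The minimum weight of a cover is $\tau_H(D)$.
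- A *fractional cover* is a function $c:E(D)\to[0,1]$ with $\sum_{e\in X}c(e)\ge1$ for every copy $X$. The minimum of $\sum_e w(e)c(e)$ is $\tau_H^*(D)$.
- A *fractional packing* gives nonnegative values to the copies so that those containing any arc $e$ have total at most $w(e)$. The maximum total value is $\nu_H^*(D)$.

Linear programming duality gives $\tau_H^*(D)=\nu_H^*(D)$. For unweighted $D$, the maximum number $\nu_H(D)$ of arc-disjoint copies is at most $\nu_H^*(D)$. When $H$ is the directed $k$-cycle we use the subscript $k$.

The *blowup* $B(L)$ of a digraph $L$ has a countably infinite class $I_a$ for each $a\in V(L)$. Its arcs are all those from $I_a$ to $I_b$ with $ab\in E(L)$. Let $\operatorname{disc}_H(L)$ be the least number of arcs that must be added to $B(L)$ to obtain a copy of $H$. Put

$$
f(H,L)=\max\left\{|E(H)|\Big(1-\frac{|E(L)|}{|V(L)|^2}\Big),\ |E(H)|-\operatorname{disc}_H(L)\right\},\qquad f(H)=\inf_L f(H,L),
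$$

where $L$ ranges over digraphs with at least one arc.

**Theorem 1** (Yuster [8, Theorem 1.7]). *For every $H$ and every arc-weighted directed multigraph $D$,*
$$\tau_H(D)\le f(H)\,\nu_H^*(D).$$

### Previous work

Theorem 1 follows earlier bounds of Krivelevich for triangles [5], Kortsarz, Langberg and Nutov for cycles [4], and Yuster for cliques [7]. For directed cycles it gives $\tau_k\le\frac{2k}3\nu_k^*$ and $\tau_5\le\frac{25}8\nu_5^*$ [8, Theorem 1.2]. Cooper, Grzesik, Kabela and Král' [2] proved $\tau_3\le\frac95\nu_3^*$. Yuster showed that the constant for directed $k$-cycles cannot be below $k/2$. He conjectured that $\tau_k(D)\le\frac k2\nu_k(D)$ for all sufficiently large digraphs $D$ [8, Conjecture 1.5].

To my knowledge, the only previous proof of Theorem 1 is that of [8]. It has three stages:

1. An induction on the number of arcs, using a deletion lemma, reduces to the case where an optimal fractional cover has no large value.
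2. A second lemma extracts a cover from the support of that fractional cover and a random vertex partition.
3. Complementary slackness with an optimal fractional packing, followed by double counting, bounds the expected weight.

### What is new

We keep Yuster's random partition and replace the rest by one formula. It gives each arc a uniform random threshold in $[0,1]$, and the thresholds on every copy of $H$ sum to at most $f(H,L)$. The rounding works for any fractional cover and does not look at the weights. No packing appears, and duality is used only to rewrite $\tau^*_H$ as $\nu^*_H$.

Rounding with correlated thresholds goes back to Lovász [6] and to Aharoni, Holzman and Krivelevich [1]. Random thresholds also appear in [2], where they are combined with induction and complementary slackness. The contribution here is the choice of thresholds that makes both unnecessary.

Section 2 contains the whole proof. The supplements in Sections 3 and 4 prove the following.

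**Theorem 2.** *For $k\ge3$, every arc-weighted directed multigraph $D$ satisfies $\tau_k(D)\le(2-\sqrt2)\,k\,\nu_k^*(D)$.*

**Theorem 3.** *For every $k\ge3$ there is an unweighted digraph $D$, without parallel arcs, such that $\tau_k(D)>0.538\,(k-1)\,\nu_k^*(D)$.*

Since $2-\sqrt2<0.586$, Theorem 2 improves each of the constants $2k/3$, $25/8$ and $9/5$. Theorem 3 disproves Yuster's conjecture for $k\ge15$, because then $0.538(k-1)>k/2$, and isolated vertices may be added freely.

## 2. Proof of Theorem 1

Fix $L$ and a fractional cover $c$. Write

$$m=|E(H)|,\qquad p=1-\frac{|E(L)|}{|V(L)|^2},\qquad g=m-\operatorname{disc}_H(L),\qquad f=f(H,L)=\max\{pm,g\}.$$

Choose a map $\varphi:V(D)\to V(L)$ and a number $t\in[0,1]$ uniformly and independently. Call an arc $uv$ *good* if $\varphi(u)\varphi(v)\in E(L)$, and *bad* otherwise. Each arc is bad with probability $p$. Every copy of $H$ has at most $g$ good arcs, because sending its vertices $v$ to distinct points of the classes $I_{\varphi(v)}$ embeds its good arcs in $B(L)$. Define

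$$
U_e=\begin{cases}tp&\text{if $e$ is bad},\\ tp+(1-t)&\text{if $e$ is good},\end{cases}
\qquad\qquad F=\{e:\ U_e\le f\,c(e)\}.
$$

*The set $F$ is always a cover.* For every copy $X$ of $H$,

$$\sum_{e\in X}U_e\ \le\ t\cdot pm+(1-t)\cdot g\ \le\ f\ \le\ \sum_{e\in X}f\,c(e),$$

so some $e\in X$ has $U_e\le f\,c(e)$.

*Each $U_e$ is uniform on $[0,1]$.* Indeed, with probability $p$ it is uniform on $[0,p]$, and with probability $1-p$ it is uniform on $[p,1]$. Hence $\Pr[e\in F]\le f\,c(e)$, and

$$\tau_H(D)\ \le\ \mathbb E\,w(F)\ \le\ f(H,L)\sum_e w(e)c(e).$$

Taking the minimum over $c$ and the infimum over $L$ gives $\tau_H(D)\le f(H)\tau_H^*(D)=f(H)\nu_H^*(D)$. ∎

**Remark (algorithm).** For fixed $H$ and $L$, this recovers the deterministic $f(H,L)$-approximation algorithm of [8] from a single linear program. Compute an optimal $c$. Each arc gives two inequalities that are linear in $t$, so $[0,1]$ splits into at most $2|E(D)|+1$ intervals, in the interior of each of which the rounding rule is constant. For one interior point of each interval, choose $\varphi$ vertex by vertex using conditional expectations. Return the lightest cover found.

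## 3. Supplement: proof of Theorem 2

We repeat the argument with different thresholds. The thresholds and the estimate (1) are due to Kalantarzadeh, Klein and Reis [3], who used them to destroy long paths in acyclic digraphs. We only observe that they also apply to cycles.

Let $c$ be an optimal fractional cover. Give the vertices independent uniform labels $x_v\in[0,1]$. For an arc $e=uv$ put $Z_e=1+x_v-x_u$, and let $F=\{e:Z_e\le k\,c(e)\}$. Around a directed $k$-cycle the $Z_e$ sum to exactly $k$, so $F$ is a cover.

For every $z\ge0$,

$$\Pr[Z_e\le z]\le(2-\sqrt2)\,z. \tag{1}$$

Indeed, this probability is $z^2/2\le z/2$ when $z\le1$, and it is $1\le z/2$ when $z\ge2$. When $1\le z\le2$ it equals $2z-(1+z^2/2)$, and $1+z^2/2\ge\sqrt2\,z$. Hence $\mathbb E\,w(F)\le(2-\sqrt2)\,k\,\nu_k^*(D)$. ∎

## 4. Supplement: proof of Theorem 3

We combine two known ideas. Closing paths of a sparse random digraph into cycles comes from the second construction in [2]. The cosine argument in Step 1 is adapted from [3], where it limits the analysis of rounding by independent labels. The new point is that in our digraph *every* cover gives rise to vertex labels, so this limitation becomes a lower bound on $\tau_k$.

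Put $j=k-1$.

### Step 1: a distribution of arc lengths

Let $\omega=3\pi/2$. Let $S\in[0,5/3]$ be the random variable whose tail $\psi(z)=\Pr[S\ge z]$ is the nonincreasing, left-continuous function given by

$$
4\psi(z)=\begin{cases}
4, & z\le0,\\
3+\cos(\omega(z-1)), & 0<z\le 1/3,\\
2, & 1/3<z\le1,\\
1+\cos(\omega(z-1)), & 1<z\le5/3,\\
0, & z>5/3.
\end{cases}
$$

For every real $a$ we have $4\psi(1+a)+4\psi(1-a)\ge3+\cos\omega a$, with equality when $|a|<1$. Therefore

$$\mathbb E S=\int_0^2\psi(z)\,dz=\frac14\int_0^1(3+\cos\omega a)\,da=\frac34-\frac1{6\pi}<0.697 .$$

Let $Y,Y'$ be identically distributed real random variables, with $Y,Y',S$ independent. Then $Y-Y'$ is symmetric, and $\mathbb E\cos(\omega(Y-Y'))=|\mathbb E e^{i\omega Y}|^2\ge0$. Consequently

$$\Pr[S\ge1+Y-Y']=\mathbb E\,\psi(1+Y-Y')\ge\frac{3+\mathbb E\cos(\omega(Y-Y'))}8\ge\frac38. \tag{2}$$

Since $0.538\cdot0.697<3/8$, we can fix $0<\varepsilon<1/3$ with

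$$3/8-2\varepsilon>0.538\,(\mathbb ES+2\varepsilon). \tag{3}$$

### Step 2: a random digraph

We claim that there are a number $M>0$ and a digraph $G$ with arc lengths $s(e)\in[0,2]$ such that:

- **(a)** the underlying undirected multigraph of $G$ has no cycle with at most $k^2$ edges;
- **(b)** $\sum_e s(e)\le(\mathbb ES+2\varepsilon)M$;
- **(c)** for every $y:V(G)\to[0,j]$, at least $(3/8-2\varepsilon)M$ arcs $uv$ satisfy $s(uv)\ge1+y(v)-y(u)$.

Fix an integer $K$ with $e^{2\varepsilon^2K}>1+j/\varepsilon$. On $n$ vertices choose $M=Kn$ independent random arcs, temporarily allowing loops and parallel arcs. Each arc $e$ has a uniform tail, a uniform head and a copy $S_e$ of $S$, all independent. Its length is $s(e)=S_e+\varepsilon$.

Fix a map $y'$ from the vertices to $[0,j]\cap\varepsilon\mathbb Z$. By (2), each arc $e=uv$ satisfies $S_e\ge1+y'(v)-y'(u)$ with probability at least $3/8$. By Hoeffding's inequality, the probability that fewer than $(3/8-\varepsilon)M$ arcs do so is at most $e^{-2\varepsilon^2Kn}$. There are at most $(1+j/\varepsilon)^n$ such maps. So, with probability tending to $1$ as $n\to\infty$, every $y'$ has at least $(3/8-\varepsilon)M$ such arcs. If $y'$ is obtained by rounding $y$ down to multiples of $\varepsilon$, these arcs satisfy the inequality in (c).

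By the law of large numbers, (b) holds with probability tending to $1$.

The expected number of undirected cycles with $i\ge1$ edges is at most $n^iM^i(2/n^2)^i=(2K)^i$. By Markov's inequality, with probability tending to $1$ there are at most $\varepsilon M$ cycles with at most $k^2$ edges.

Take an outcome with these three properties and delete one arc from each such cycle. The resulting digraph $G$ satisfies (a)–(c).

### Step 3: closing paths into cycles

Call a directed path $P$ of $G$ *heavy* if it has $|P|\le j$ arcs and total length at least $j$. For each heavy $P$, add a directed *return path* from its last vertex to its first, with $k-|P|$ new arcs and new inner vertices. Call the result $D$. By (a), it has no parallel arcs.

We claim that every directed $k$-cycle $C$ of $D$ is a heavy path followed by its own return path. The cycle $C$ consists of arcs of $G$ and whole return paths, say those of $P_1,\dots,P_b$. Replace each return path by the corresponding $P_i$ traversed backwards. This gives a closed walk with at most $k^2$ steps in the underlying graph of $G$.

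By (a), the walk lies in a tree, so it traverses each arc equally often forwards and backwards. Hence the arcs of $C$ that lie in $G$ are exactly those of $P_1,\dots,P_b$, counted with multiplicity. Thus

$$k=|C|=\sum_{i=1}^b|P_i|+\sum_{i=1}^b(k-|P_i|)=bk,$$

so $b=1$ and the claim follows.

Therefore the function equal to $s/j$ on $E(G)$ and to $0$ on the new arcs is a fractional cover. By (b),

$$j\,\nu_k^*(D)\le(\mathbb ES+2\varepsilon)M. \tag{4}$$

### Step 4: from a cover to vertex labels

Each new arc lies on only one directed $k$-cycle, so in a cover it can be replaced by an arc of $G$ on that cycle. Hence $D$ has a minimum cover $F\subseteq E(G)$, and $F$ meets every heavy path.

For $0\le i\le j$, let $d_i(v)$ be the greatest total length of a directed path in $G-F$ that ends at $v$ and has at most $i$ arcs. Then $0=d_0(v)\le\dots\le d_j(v)<j$. For every arc $uv$ of $G-F$ and every $0\le i<j$,

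$$d_i(u)+s(uv)\le d_{i+1}(v),$$

since, by (a), appending $uv$ to such a path ending at $u$ repeats no vertex. Put $y(v)=\frac1j\sum_{i=0}^{j-1}d_i(v)\in[0,j]$. Averaging the inequality over $i$ gives

$$y(u)+s(uv)\le y(v)+d_j(v)/j<y(v)+1 .$$

So $F$ contains every arc counted in (c) for this $y$. By (3) and (4),

$$\tau_k(D)=|F|\ge(3/8-2\varepsilon)M>0.538\,(k-1)\,\nu_k^*(D).\qquad∎$$
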